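# Sharp total variation bounds and optimal cumulant rates for targets in the second Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a linear combination of $q$ independent centered chi-squared variables, and let $F$ lie in a finite sum of Wiener chaoses. Arras, Mijoule, Poly and Swan bounded a smooth distance between $F$ and $Y$ by a Malliavin discrepancy $\Delta$ times a power of $|\log\Delta|$. For $q\ge3$ they bounded the Kolmogorov distance by $C\sqrt\Delta$. We prove that the total variation distance is at most $C\Delta$ for $q\geq 3$, and we find the sharp rates for $q=1,2$. If no two coefficients of $Y$ sum to zero, we also determine the exact rate of convergence on every fixed chaos in terms of cumulants alone. For these targets, finitely many moments characterize convergence.

## 1. Introduction

Let $\mathcal H_n$ be the $n$th Wiener chaos of an isonormal process on an infinite-dimensional separable Hilbert space. Let $J_n$ be the projection onto $\mathcal H_n$, and put $\mathcal P_p=\mathcal H_1\oplus\dots\oplus\mathcal H_p$ for $p\geq2$. We use the notation $I_n,D,L^{-1},\otimes_r$ of [NP12]. Fix a target
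$$Y=\sum_{i=1}^q\lambda_i(N_i^2-1),\qquad \lambda_i\ne0,$$
where the $N_i$ are independent standard Gaussians. Let $\mu_1,\dots,\mu_d$ be the distinct values among the $\lambda_i$.

For $F\in\mathcal P_p$, put $\Gamma_0=F$ and $\Gamma_j=\langle DF,-DL^{-1}\Gamma_{j-1}\rangle$. Then $E\Gamma_j=\kappa_{j+1}(F)/j!$, where $\kappa_r$ is the $r$th cumulant [NP12, Ch. 8]. Define $c_j$ by $\sum_jc_jx^j=\prod_{k=1}^d(x-2\mu_k)$, and set
$$R=\sum_{j=0}^dc_j(\Gamma_j-E\Gamma_j),\qquad M_k(F)=\max_{2\le r\le k}|\kappa_r(F)-\kappa_r(Y)|,$$
$$\Delta(F)=E|R|+M_{d+1}(F).$$
Up to constants depending on $Y$, this is the discrepancy $\Delta_n$ of [AMPS]. The combination $R$ comes from [APP].

We write $d_{TV}$, $d_{Kol}$ and $d_W$ for the total variation, Kolmogorov and 1-Wasserstein distances. The distance $d_2$ uses test functions with $|h'|,|h''|\le1$. The distance $\mathcal W_2$ of [AMPS] also requires $|h|\le 1$. Thus $\mathcal W_2\le d_2\le d_W$ and $\mathcal W_2\le 2d_{TV}$.

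### Previous results

Theorem 3 of [AMPS] states that, for some $\vartheta>0$,
$$\mathcal W_2(F,Y)\le C\Delta|\log\Delta|^{\vartheta},\qquad d_{Kol}(F,Y)\le C\sqrt\Delta\quad(q\ge3).\tag{1.1}$$

*Wasserstein bounds.* Bounds without the logarithm are known for Gamma targets [DP] and variance-gamma targets [ET, Ga]. Arras and Houdré [AH] developed Stein's method for all self-decomposable targets.

*Non-smooth distances.* General comparison inequalities lose at least a square root in passing from $d_W$ to $d_{Kol}$ [GL]. On $\mathcal P_p$ they give $d_{TV}\le Cd_W^{1/(p+1)}$ ([Ko18]; see also [KZ]). For two quadratic polynomials, total variation bounds linear in the $L^2$ distance hold under rank conditions [Zi, Ko21]. For Gamma targets, [BDH] gives density estimates under nondegeneracy assumptions.

*Cumulant criteria.* Finitely many cumulants characterize convergence to $Y$ within $\mathcal H_2$ [NPo, APP]. They also characterize convergence to a Gamma law within any $\mathcal H_p$ [NP09]. The optimal rates $d_2\asymp M_4$ for Gamma targets [AEK] and $d_2\asymp M_6$ for variance-gamma targets [AET] were proved on $\mathcal H_2$. Optimal rates on higher chaoses, and in non-smooth distances, are left open in [AET].

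### New results

Define
$$\omega(x)=\begin{cases}\sqrt x,& q=1,\\ x(1+|\log x|),& q=2\text{ and }\lambda_1\lambda_2<0,\\ x,&\text{otherwise.}\end{cases}$$

**Theorem 1.** There is $C=C(p,Y)$ such that every $F\in\mathcal P_p$ satisfies
$$d_{TV}(F,Y)\le C\,\omega(\Delta(F)),\qquad d_W(F,Y)\le C\Delta(F).$$
For every $Y$, both rates are sharp already on $\mathcal H_2$. The first is sharp even for $d_{Kol}$.

The Wasserstein bound follows quickly from the semigroup of [AH]. The substance of the theorem is the total variation bound, which needs no nondegeneracy assumption on $F$.

Call $Y$ *nonresonant* if $\lambda_i+\lambda_j\neq0$ for all $i,j$. This includes every target whose coefficients have one sign.

**Theorem 2.** Suppose that $Y$ is nonresonant or that $p=2$. Put $m=2d+2$ if $d=1$ or $4\nmid p$, and $m=3d+2$ otherwise. There are $c,C>0$, depending only on $p$ and $Y$, with the following properties.

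(a) If $F\in\mathcal H_p$, $\mathcal W_2(F,Y)\le c$ and $M=M_m(F)$, then
$$C^{-1}M\le \mathcal W_2(F,Y)\le d_2(F,Y)\le CM,$$
$$C^{-1}M\le d_{TV}(F,Y)\le C\begin{cases}M,&q\ge5,\\ M(1+|\log M|),&q=4,\\ M^{q/4},&q\le3.\end{cases}$$

(b) There are an integer $m^*\geq m$ and $c'>0$ such that $F\in\mathcal H_p$ and $M_{m^*}(F)\le c'$ imply $\mathcal W_2(F,Y)\le c$. Hence a sequence in $\mathcal H_p$ converges in law to $Y$ if and only if its first $m^*$ moments converge to those of $Y$. If $d=1$, one can take $m^*=4$.

For example, take $Y=\chi^2_q-q$ and $F\in\mathcal H_p$ with $EF^2=2q$. Then $d_2(F,Y)\asymp M_4(F)$ on every chaos, and $d_{TV}(F,Y)\asymp M_4(F)$ when $q\ge5$. (Outside the neighborhood in (a), all these quantities are bounded above and below.) This is the chi-squared counterpart of the optimal fourth moment theorem [NP15].

Section 8 shows that nonresonance cannot be dropped from (a). Our proof gives no value for $m^*$ when $d\ge2$. We do not decide whether finitely many moments suffice for resonant targets when $p\ge3$.

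### Conventions

If a uniform bound fails, there is a sequence along which the relevant ratio tends to infinity. It therefore suffices to prove our estimates along a subsequence of an arbitrary sequence $F=F_n$. We suppress $n$.

A *polynomial* is a sequence $W$ in a fixed finite sum of chaoses, constants included. We write $W=O(\varepsilon)$ if $\|W\|_2=O(\varepsilon)$. By hypercontractivity, all $L^r$ norms are equivalent on polynomials. Products, $D$, $L^{-1}$ and the divergence are bounded operations on them. Polynomials that converge in law have convergent moments. Unless stated otherwise, test functions are smooth, with all derivatives of polynomial growth.

## 2. The Stein–Tikhomirov identity

Let $K_\lambda g(x)=Eg(x+2\lambda e)$, where $e$ is standard exponential. Then
$$2\lambda(K_\lambda g)'=K_\lambda g-g.\tag{2.1}$$
Let $\mathcal K$ be the unital algebra generated by the $K_{\mu_k}$. Each $S\in\mathcal K$ has the form $Sg(x)=\int g(x+y)\,\nu_S(dy)$, where $|\nu_S|$ has an exponential moment. Put
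$$\mathcal Ag(x)=xg(x)-\sum_{i=1}^q\lambda_i\,(K_{\lambda_i}g-g)(x).$$
Size-biasing $\chi_1^2$ gives $\chi_3^2$, so $E\mathcal Ag(Y)=0$.

The first lemma restates the basic identity of [AMPS].

**Lemma 2.1.** There are fixed $S_1,\dots,S_d\in\mathcal K$ with the following property. For $F\in\mathcal P_p$ there are $R_1,\dots,R_d$, of degree at most $D_0=D_0(p,d)$ and with $E|R_l|\le C\Delta(F)$, such that for all $g$,
$$E\mathcal Ag(F)=\sum_{l=1}^dE[R_l\,S_lg(F)].$$

*Proof.* Iterating $E[\Gamma_jf'(F)]=E[(\Gamma_{j-1}-E\Gamma_{j-1})f(F)]$ gives
$$E[Rf^{(d)}(F)]=E[F\,A(\partial)f(F)]-E[B_F(\partial)f(F)],$$
where
$$A(z)=\prod_k(1-2\mu_kz),\qquad B_F(z)=\sum_{j=1}^dc_j\sum_{l=1}^j\frac{\kappa_{l+1}(F)}{l!}z^{d-j+l}.$$
For $F=Y$ we have $\Gamma_j-E\Gamma_j=\sum_i\lambda_i(2\lambda_i)^j(N_i^2-1)$, so $R=0$. Testing on exponentials gives
$$B_Y(z)=A(z)\sum_i\lambda_i\big((1-2\lambda_iz)^{-1}-1\big).$$
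Take $f=K_{\mu_1}\cdots K_{\mu_d}g$. By (2.1), $A(\partial)f=g$, and $f^{(l)}=S_lg$ with $S_l\in\mathcal K$ for $l\le d$. Therefore
$$E\mathcal Ag(F)=E[Rf^{(d)}(F)]+E[(B_F-B_Y)(\partial)f(F)].$$
The coefficients of $B_F-B_Y$ are bounded by $CM_{d+1}(F)$. ∎

We solve the Stein equation with the self-decomposability semigroup, as in [AH].

**Lemma 2.2.** For $h\in C_c^\infty$ there is a solution of $\mathcal Ag=h-Eh(Y)$ such that:

1. $\|g\|_\infty\le\|h'\|_\infty$ and $\|g'\|_\infty\le\|h''\|_\infty$.
2. If $|h'|+|h''|\le(1+|x|)^k$, then $|g|+|g'|\le C_k(1+|x|)^k$.
3. $|\int_0^xg|\le C\|h\|_\infty(1+|x|)$.

*Proof.* Let $\Pi_1,\dots,\Pi_q$ be independent Poisson processes on $(0,1]$ with intensity $ds/(2s)$ and independent standard exponential marks $e_{i,s}$. For $0<\tau\le1$ put
$$Y_\tau=\sum_i\lambda_i\Big(\sum_{s\in\Pi_i,\ s>\tau}2s\,e_{i,s}-(1-\tau)\Big).$$
Its characteristic function is $\phi(t)/\phi(\tau t)$, where $\phi$ is that of $Y$. Its moments are bounded uniformly in $\tau$. Define
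$$g(x)=\int_0^1Eh'(\tau x+Y_\tau)\,d\tau.$$
The function $f_\tau(x)=e^{it\tau x}\phi(t)/\phi(\tau t)$ satisfies $\partial_\tau f_\tau=it\,\mathcal Af_\tau$. Integrating in $\tau$ proves the equation for $h=e^{itx}$, and Fourier inversion proves it for $h\in C_c^\infty$. Items 1 and 2 are immediate.

The largest point $s^*$ of $\Pi_1$ satisfies $P(s^*\le s)=\sqrt s$. Conditioning on everything except its mark gives
$$d_{TV}(Y_\tau+y,Y_\tau)\le\sqrt\tau+E\min\Big(1,\frac{|y|}{2|\lambda_1|s^*}\Big)\le\sqrt\tau+C\sqrt{|y|}.$$
Item 3 follows because $\int_0^xg=\int_0^1\tau^{-1}E[h(\tau x+Y_\tau)-h(Y_\tau)]\,d\tau$. ∎

Lemmas 2.1 and 2.2 give $d_W(F,Y)\le C\Delta(F)$.

The identity also forces $F$ to have the moment growth of a quadratic polynomial, up to an order that is a *power* of $1/\Delta$.

**Lemma 2.3.** If $F\in\mathcal P_p$, $k\geq 2$ is even and $k^{D_0}\Delta(F)\le1$, then $\|F\|_k\le Ck$.

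*Proof.* Put $b=\|F\|_k$ and $g(x)=x^{k-1}$. We may assume $b\ge C_0k$ with $C_0$ large. For each of the finitely many $S\in\mathcal K$ involved,
$$\|Sg(F)\|_{k/(k-1)}\le\int(b+|y|)^{k-1}|\nu_S|(dy)\le b^{k-1}\int e^{|y|/C_0}|\nu_S|(dy)\le Cb^{k-1}.$$
Hypercontractivity gives $\|R_l\|_k\le Ck^{D_0}\Delta\le C$. Lemma 2.1 and Hölder's inequality now give $b^k=E[Fg(F)]\le Cb^{k-1}$. ∎

## 3. Approximate Gaussian coordinates

For $U=I_a(u)$ and $W=I_b(w)$ put
$$U\diamond W=I_{a+b}(u\tilde\otimes w),\qquad \partial_UW=\frac{b!}{(b-a)!}I_{b-a}(w\otimes_au),$$
with $\partial_UW=0$ if $b<a$. Extend both bilinearly. Then $\partial_U$ is the adjoint of $U\diamond\cdot$. For $U\in\mathcal P_p$, let $V_UW=\langle DW,-DL^{-1}U\rangle$. This is a derivation, and $E[UW]=E[V_UW]$.

For $W\in\mathcal P_p$ define
$$[W]_k=\sup\{E[W\,(U_1\diamond\dots\diamond U_k)]:\ U_i\in\mathcal P_p,\ \|U_i\|_2\le1\}.$$
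Up to constants depending on $p$, this is the largest scalar product of a kernel of $W$ with a tensor product of $k$ unit tensors of positive orders.

Latała's moment estimate [La], in the form of [AW, Theorem 1.3], includes the dimension-free lower bound
$$\|W\|_k\ge c_p\,k^{3/2}[W]_3\qquad(W\in\mathcal P_p,\ k\ge2).\tag{3.1}$$

If $u$ is the kernel of order $a$ of $U$ and $0<r<a$, then $\|w\otimes_ru\|\le C[U]_2\|w\|$. The product formula therefore gives
$$V_UW=\partial_UW+O([U]_2\|W\|_2),\qquad UW=U\diamond W+\partial_UW+O([U]_2\|W\|_2).\tag{3.2}$$
By duality, for $W\in\mathcal P_p$,
$$\|\partial_UW-E[UW]\|_2\le[W]_2\|U\|_2.\tag{3.3}$$

Given $F\in\mathcal P_p$, define a symmetric operator $\mathbf T$ on $\mathcal P_p$ by
$$E[(\mathbf TU)\,U']=\tfrac12E[F\,(U\diamond U')].$$
Its Hilbert–Schmidt norm is at most $C\|F\|_2$.

The qualitative part of the next proposition is in the spirit of the decomposition theorems in [DS, HMP, As, Jo]. What we need in addition is the error bound in terms of $[F]_3$.

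**Proposition 3.1.** Let $F\in\mathcal P_p$ converge in law to $Y$. Then $\varepsilon:=[F]_3\to0$. Along a subsequence, $\mathbf T$ has orthonormal eigenvectors $G_1,\dots,G_q$ with eigenvalues $\alpha_i\to\lambda_i$, and its other eigenvalues tend to $0$ uniformly. With $V_i=V_{G_i}$,
$$[G_i]_2=O(\varepsilon),\qquad V_iV_jF=2\alpha_i\delta_{ij}+O(\varepsilon),\qquad \Big\|F-\sum_i\alpha_i(G_i^2-1)\Big\|_2\to0.$$

*Proof.* Since $\|F\|_k\to\|Y\|_k\le Ck$ for every $k$, (3.1) gives $\varepsilon\to0$.

List the eigenvalues $\alpha_i$ by decreasing modulus, with orthonormal eigenvectors $G_i$, and put $b_i=E[FG_i]$. Along a subsequence, $\alpha_i\to\bar\alpha_i$ and $b_i\to\bar b_i$ for every $i$. Both limit sequences are square summable.

Fix $k\geq0$ such that $\bar\alpha_1,\dots,\bar\alpha_k$ are nonzero. The eigenvalue equation says
$$\partial_{G_i}F=2\alpha_iG_i+b_i.\tag{3.4}$$
Pairing it with $U\diamond U'$ gives $2|\alpha_i|[G_i]_2\le\varepsilon$. By (3.2) and (3.3), for $i,j\le k$,
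$$V_iG_j=\delta_{ij}+O(\varepsilon),\qquad V_iF=2\alpha_iG_i+b_i+O(\varepsilon).$$
This gives the formula for $V_iV_jF$.

Put $Z=F-\sum_{i\le k}\big(\alpha_i(G_i^2-1)+b_iG_i\big)$. Then $V_iZ=O(\varepsilon)$. Hence $E[G_i\varphi(G,Z)]=E[\partial_i\varphi(G,Z)]+o(1)$ for imaginary exponentials $\varphi$. In any subsequential limit in law, $(G_i)_{i\le k}$ is therefore standard Gaussian and independent of $Z$. In particular, $\limsup\|Z\|_2\le\|Y\|_2$.

For unit vectors $U,U'\in\mathcal P_p$ we have, uniformly,
$$E[(G_i^2-1)(U\diamond U')]=2E[G_iU]\,E[G_iU']+O(\varepsilon).$$
Indeed, $G_i^2-1=G_i\diamond G_i+O(\varepsilon)$. In $E[(G_i\diamond G_i)(U\diamond U')]$, each pairing that splits a kernel of $G_i$ between $U$ and $U'$ contributes $O(\varepsilon)$. The other pairings give the displayed product. It follows that $[Z]_2\le2|\alpha_{k+1}|+O(\varepsilon)$.

By (3.2) and (3.3), $\|V_ZZ-EZ^2\|_2\le C_p[Z]_2\|Z\|_2$. Since $\frac{d}{dt}Ee^{itZ}=-tE[V_ZZ\,e^{itZ}]$, we obtain
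$$|Ee^{itZ}-e^{-t^2EZ^2/2}|\le C_p\,t^2[Z]_2\|Z\|_2.$$
Let $n\to\infty$, and then let $k$ exhaust the nonzero $\bar\alpha_i$. This yields, for some $\sigma\geq0$,
$$Y\overset{d}=\sigma N_0+\sum_{\bar\alpha_i\ne0}\big(\bar\alpha_i(N_i^2-1)+\bar b_iN_i\big).$$
The logarithmic derivatives of the two Laplace transforms agree as meromorphic functions:
$$\sum_{i\le q}\frac{2\lambda_i^2z}{1-2\lambda_iz}=\sigma^2z+\sum_{\bar\alpha_i\ne0}\Big(\frac{2\bar\alpha_i^2z}{1-2\bar\alpha_iz}+\frac d{dz}\frac{\bar b_i^2z^2}{2(1-2\bar\alpha_iz)}\Big).$$
The left side has no double poles, so these $\bar b_i$ vanish. Comparing residues shows that the nonzero $\bar\alpha_i$ are the $\lambda_i$, with multiplicity. Relabel them accordingly. For $k=q$, comparing variances gives $\|Z\|_2\to0$. ∎

## 4. Integration by parts near the critical set

For $0<\eta<1$ and $s>0$, put
$$\Lambda_s=1+\int_{\sqrt\eta}^1r^{q-1-2s}\,dr.$$

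**Lemma 4.1.** Let $F,G_1,\dots,G_q\in\mathcal P_p$ be $O(1)$, let $V_i=V_{G_i}$, and let $\eta\to0$. Suppose that
$$V_iV_jF=2\alpha_i\delta_{ij}+O(\eta^c),\qquad \alpha_i\to\lambda_i,$$
for some $c>0$. Let $k\in\{1,2\}$ and let $W=O(1)$ be a polynomial. Then
$$E[Wv^{(k)}(F)]=O(\Lambda_k),$$
uniformly over $v$ satisfying $\eta^j|v^{(j)}(x)|\le1+|x|$ for $0\le j\le k$. If $k=1$, $q=2$ and $\lambda_1\lambda_2>0$, the bound improves to $O(1)$.

*Proof.* Rescale the $V_i$ and put $\xi_i=V_iF$, so that the matrix $\Xi=(V_j\xi_i)_{ij}$ equals $\Sigma+O(\eta^c)$, where $\Sigma=\operatorname{diag}(\operatorname{sgn}\lambda_i)$. Take a long enough fixed truncation $B=\sum_{l<l_0}(I-\Sigma\Xi)^l\Sigma$ of the Neumann series. The derivations $X_l=\sum_jB_{jl}V_j$ then satisfy
$$X_l\xi_i=\delta_{il}+O(\eta^{q+2}).\tag{4.1}$$
Their adjoints $X_l^*w=w\,X_l^*1-X_lw$ preserve polynomials of size $O(1)$.

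*Step 1: small balls.* Let $\sqrt\eta\le r\le1$ and $\varphi(x)=\prod_i\Phi(x_i/r)$, where $\Phi$ is the normal distribution function. If $\psi$ is a derivative of $\varphi$ of order less than $q$, then (4.1) gives
$$E[W\partial_l\psi(\xi)]=E[X_l^*W\,\psi(\xi)]+O(\eta^{q+2}r^{-q}).$$
Applying this $q$ times shows that $E[(1+W^2)\,\partial_1\cdots\partial_q\varphi(\xi)]=O(1)$. Hence $E[|W|1_{|\xi|\le r}]\le Cr^q$.

Put $\rho=|\xi|^2+\eta$. Since $\rho^{-s}\le\int_{\sqrt\eta}^\infty2s\,r^{-2s-1}1_{|\xi|\le r}\,dr$, we get
$$E[|W|\rho^{-s}]=O(\Lambda_s).\tag{4.2}$$

*Step 2: the general bound.* Say that $w$ has *order $j$* if it is a finite sum of terms $W'\xi^\beta\rho^{-l}$, with $W'=O(1)$ a polynomial and $2l-|\beta|\le j$. Such a $w$ is bounded by $\rho^{-j/2}$ times a polynomial of size $O(1)$. Each $V_i^*$ raises the order by at most one. Since $\rho=\sum_i\xi_iV_iF+\eta$,
$$E[wf'(F)]=\sum_iE[V_i^*(w\xi_i/\rho)\,f(F)]+E[(w/\rho)\,\eta f'(F)].$$
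Both new weights have order $j+2$. Applying this $k$ times writes $E[Wv^{(k)}(F)]$ as a sum of terms $E[w\,\eta^jv^{(j)}(F)]$, with $j\le k$ and $w$ of order $2k$. Now apply (4.2).

*Step 3: the definite case $q=2$.* Replacing $F$ by $-F$ if necessary, assume $\Sigma=I$. Put
$$Q=\xi^{\mathsf T}B\xi=\sum_l\xi_lX_lF,\qquad \chi(x)=\frac{x}{x^2+\eta^2}.$$
Then
$$E[Wv'(F)]=E\Big[v(F)\sum_lX_l^*\big(W\xi_l\chi(Q)\big)\Big]+E\frac{W\eta^2v'(F)}{Q^2+\eta^2}.$$
By (4.1), the sum equals
$$\chi(Q)\sum_l\xi_lX_l^*W-2W\big(\chi(Q)+Q\chi'(Q)\big)-W\chi'(Q)\sum_{i,j,l}\xi_i\xi_j\xi_lX_lB_{ij},$$
up to an error bounded in $L^2$. The middle term contains the cancellation
$$\chi(x)+x\chi'(x)=\frac{2x\eta^2}{(x^2+\eta^2)^2}.$$

On the event $\|B-I\|\le1/2$ we have $Q^2+\eta^2\asymp\rho^2$. There the integrands are bounded by a polynomial of size $O(1)$ times $\rho^{-1/2}+\eta\rho^{-2}$. By (4.2), their contribution is $O(\Lambda_{1/2}+\eta\Lambda_2)=O(1)$.

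By Markov's inequality, the complementary event has probability $O(\eta^l)$ for every $l$. On it the integrands are at most $\eta^{-2}$ times a polynomial of size $O(1)$. Its contribution is therefore also $O(1)$. ∎

**Corollary 4.2.** Assume the hypotheses of Lemma 4.1. For each $h\in C_c^\infty$ with $|h|\le1$ there is $g$ such that, for $k=1,2$, fixed $S\in\mathcal K$ and $W=O(1)$,
$$Eh(F)-Eh(Y)=E\mathcal Ag(F)+O(\eta^k\Lambda_k),\qquad E[W\,Sg^{(k-1)}(F)]=O(\Lambda_k),$$
uniformly in $h$. In the definite case $q=2$, $\Lambda_1$ may be replaced by $1$.

*Proof.* Let $\varrho$ be an even, smooth, compactly supported probability density. Let $\psi$ be the compactly supported function with $\psi''=\varrho-\delta_0$. Write $\varrho_\eta=\eta^{-1}\varrho(\cdot/\eta)$, and likewise for $\psi_\eta$.

The function $v=h*\psi_\eta$ satisfies $\eta^2v''=h*\varrho_\eta-h$ and $\eta^j\|v^{(j)}\|_\infty\le C$ for $j\le2$. Apply Lemma 4.1 to $\eta v'$ if $k=1$, and to $v$ if $k=2$. This gives
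$$E(h*\varrho_\eta-h)(F)=O(\eta^k\Lambda_k).$$
The same holds for $Y$, taking $G_i=N_i$.

Let $g$ be the solution in Lemma 2.2 for $h*\varrho_\eta$. This proves the first claim. By items 1 and 3 of that lemma, a fixed multiple of $S(\int_0^{\cdot}g)$ is an allowed test function in Lemma 4.1. This proves the second. ∎

## 5. Proof of Theorem 1

The Wasserstein bound was proved in Section 2, and it settles the case $\Delta=0$. Since $d_{TV}\le1$, it remains to consider sequences with $0<\Delta\to0$. Such a sequence converges in law to $Y$.

Apply Lemma 2.3 and (3.1) with an even $k\asymp\Delta^{-1/D_0}$. This gives
$$[F]_3=O(\Delta^{1/(2D_0)}).$$
By Proposition 3.1, the hypotheses of Lemma 4.1 hold along a subsequence, with $\eta=\Delta$. Lemma 2.1 and Corollary 4.2, with $k=1$ and $W=R_l/\Delta$, give $d_{TV}(F,Y)=O(\Delta\Lambda_1)$. In the definite case $q=2$ they give $O(\Delta)$. In every case this is $O(\omega(\Delta))$.

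*Sharpness.* By symmetry assume $\lambda_1>0$. Let $F_s=Y+s(N_1^2-1)$ with $s\downarrow0$. Then $\Delta(F_s)\asymp s$.

The derivative of $Eh(F_s)$ at $s=0$ is $E[h'(Y)(N_1^2-1)]$. It is nonzero for $h(x)=x^2$, and hence, by truncation, for some $h\in C_c^\infty$. So $\mathcal W_2$, $d_W$ and $d_{Kol}$ are all at least $cs$.

If $q=1$, then $P(F_s<-\lambda_1)\asymp\sqrt s$, while $P(Y<-\lambda_1)=0$.

If $q=2$ and $\lambda_2<0$, put $Q_s=(\lambda_1+s)N_1^2+\lambda_2N_2^2$. At the point $-\lambda_1-\lambda_2$, the two distribution functions differ by
$$P(Q_s\le s)-P(Q_0\le0)=P(0<Q_s\le s)+O(s).$$
Now $Q_s$ is a product of two linear forms whose joint density is bounded below near the origin, uniformly for small $s$. Thus $P(0<Q_s\le s)\ge cs\log(1/s)$. ∎

## 6. Cumulants control the distance to a quadratic form

Assume the hypotheses of Theorem 2. Let $F\in\mathcal H_p$ converge in law to $Y$, put $M=M_m(F)$, and apply Proposition 3.1.

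The operator $\mathbf T$ maps $\mathcal H_b$ to $\mathcal H_{p-b}$ for $b<p$, and it vanishes on $\mathcal H_p$. On $\bigoplus_{b\ne p/2}\mathcal H_b$ it anticommutes with multiplication by $\operatorname{sgn}(b-p/2)$, so its spectrum there is symmetric. Nonresonance forces this part of the spectrum to tend to zero. For $p=2$ it is zero.

Consequently $p=2a$ is even, and eventually $G_i=I_a(u_i)\in\mathcal H_a$. Put
$$\theta_i=\max_{0<r<a}\|u_i\otimes_ru_i\|,\qquad\theta=\max_i\theta_i,\qquad Z=F-\sum_i\alpha_i(G_i^2-1),$$
with $\theta_i=0$ if $a=1$. By Proposition 3.1,
$$\delta:=\theta+\|Z\|_2+\sum_i|\alpha_i-\lambda_i|\longrightarrow0.$$

For $0<r<a$ and any tensor $w$, we have the standard contraction bounds
$$\|u_i\otimes_ru_j\|\le\sqrt{\theta_i\theta_j},\qquad\|w\otimes_ru_i\|\le\sqrt{\theta_i}\,\|w\|.\tag{6.1}$$
For $G=I_a(u)$, [NP12, Lemma 5.2.4] gives
$$\kappa_4(G)=3\sum_{r=1}^{a-1}\frac ra\|J_{2a-2r}G^2\|_2^2\ge\frac32\|J_aG^2\|_2^2,\qquad\kappa_4(G)\ge \max_{0<r<a}\|u\otimes_ru\|^2.\tag{6.2}$$

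**Lemma 6.1.** Give each $G_i$ weight $1$ and $Z$ weight $2$. A joint cumulant of total weight $w$ is $O(\delta)$ if $w=3$, $O(\delta^2)$ if $w=4$, and $O(\delta^{5/2})$ if $w\ge5$.

*Proof.* Let $z$ be the kernel of $J_pZ=F-\sum_i\alpha_iG_i\diamond G_i$, so that $\|z\|\le\delta$. The other kernels of $Z$ are combinations of the $u_i\tilde\otimes_ru_i$ with $0<r<a$.

By the diagram formula [PT, Ch. 7], the cumulant is a finite combination, with bounded coefficients, of complete contractions along connected loopless multigraphs. Each vertex carries some $u_i$ (weight 1) or $z$ (weight 2), and the total weight is $w$. For a vertex set $T$, let $\|T\|$ be the norm of the tensor obtained by contracting the edges inside $T$. By Cauchy–Schwarz, $\|T\cup T'\|\le\|T\|\|T'\|$ for disjoint sets.

*Reduction.* By (3.4), $\partial_{G_j}F=2\alpha_jG_j$. In $\partial_{G_j}(G_i\diamond G_i)$, the terms that contract $u_j$ with a single copy of $u_i$ sum to $2\delta_{ij}G_i$. These contributions cancel in $z\otimes_au_j$. What remains is a combination of connected graphs on three $u$-vertices.

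Substituting this expression for $z\otimes_a u_j$ preserves weight and connectedness, and removes one $z$-vertex. We may therefore assume that no $u$-vertex is attached only to one $z$-vertex. No $u$-vertex is attached only to one other $u$-vertex either, because $w\ge3$. So every $u$-vertex has at least two distinct neighbors.

*Connected sets.* A connected set $T$ of weight at least 2 contains $z$ or two adjacent $u$-vertices. Hence $\|T\|=O(\delta)$. This settles $w=3$.

A connected proper subset $T$ of weight at least 3 has $\|T\|=O(\delta^{3/2})$. If $T$ contains $z$, contract it with a neighbor in $T$, using (6.1) when that neighbor is a $u$-vertex. Otherwise $T$ contains a connected triple of $u$-vertices. Order the triple so that the first two are adjacent and the third is joined to them by fewer than $a$ edges. For a path, put an endpoint last. For a triangle, put last a vertex with an edge leaving the triple. Then (6.1) gives the bound $\theta\sqrt\theta$.

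*Splitting.* For $w\ge4$, the graph splits into at least two connected sets, each of weight at least 2. If there is a $z$-vertex, take it and the components of its complement.

If there is none, the graph has a spanning tree that is not a star, since in a star one can reattach a leaf to another of its neighbors. Delete an edge of this tree that joins two non-leaves.

This splitting gives $O(\delta^2)$. If $w\ge5$, there are at least three parts or some part has weight at least 3, which gives $O(\delta^{5/2})$. ∎

**Proposition 6.2.** We have $\delta^2=O(M)$, and $M_k(F)=O(M)$ for every fixed $k$.

*Proof.* Write $\kappa_{ijk}$ and $\kappa_{ijkl}$ for the joint cumulants of the $G_i$. All generating functions below are formal power series in $t$, and error terms are understood coefficient by coefficient.

*Step 1: expansion.* Let $\mathcal D(\zeta,t)$ be the joint cumulant series of $(G,Z)$, minus $|\zeta|^2/2$. For each ordinary polynomial $f$ on $\mathbb R^{q+1}$,
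$$Ef(G,Z)=E\big[(e^{\mathcal D(\partial)}f)(N,0)\big].$$
Also $Ee^{t\alpha_i(N_i+y)^2}/Ee^{t\alpha_iN_i^2}=e^{s_iy^2/2}$, where $s_i=2\alpha_it/(1-2\alpha_it)$. Therefore
$$Ee^{tF}=Ee^{t\sum\alpha_i(N_i^2-1)}\,\langle e^{\mathcal D(\zeta,t)}\rangle,$$
where $\langle\cdot\rangle$ treats the $\zeta_i$ as independent centered Gaussians with variances $s_i$.

The terms of $\mathcal D$ of lowest weight are
$$\mathcal D_3=\tfrac16\sum\kappa_{ijk}\zeta_i\zeta_j\zeta_k-t\sum\alpha_i\kappa_{iik}\zeta_k,$$
$$\mathcal D_4=\tfrac1{24}\sum\kappa_{ijkl}\zeta_i\zeta_j\zeta_k\zeta_l+\tfrac t2\sum\kappa(Z,G_i,G_j)\zeta_i\zeta_j+\tfrac{t^2}2EZ^2.$$
Here we used $E[FG_k]=0$. Since $\langle\mathcal D_3\rangle=0$, Lemma 6.1 gives
$$\log\langle e^{\mathcal D}\rangle=\langle\mathcal D_4\rangle+\tfrac12\langle\mathcal D_3^2\rangle+O(\delta^{5/2}).$$
Evaluate these terms by Wick's rule, use $s_i-2\alpha_it=2\alpha_its_i$, and expand in $\alpha-\lambda$. From now on let $s_i=2\lambda_it/(1-2\lambda_it)$. The result is
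$$\log Ee^{tF}-\log Ee^{tY}=\Psi(t)+O(\delta^{5/2}),\tag{6.3}$$
where, with $e_i=\alpha_i-\lambda_i+\frac12\kappa(Z,G_i,G_i)$,
$$\begin{aligned}\Psi={}&t\sum_ie_is_i+\frac{t^2}2EZ^2+\sum_i\frac{(\alpha_i-\lambda_i)^2}{4\lambda_i^2}s_i^2+\frac18\sum_{i,j}\kappa_{iijj}s_is_j\\&+\frac1{12}\sum_{i,j,k}\kappa_{ijk}^2s_is_js_k+\frac{t^2}2\sum_ks_k\Big(\sum_i\lambda_i\kappa_{iik}s_i\Big)^2.\end{aligned}\tag{6.4}$$

*Step 2: $M$ controls $\Psi$.* Let $\mathcal R_l$ be the space of functions $t^2P(t)/\prod_j(1-2\mu_jt)^l$ with $\deg P\le ld$. An element of $\mathcal R_l$ is determined by its Taylor coefficients of orders $2,\dots,ld+2$. We have $\Psi\in\mathcal R_3$, and the first line of (6.4) lies in $\mathcal R_2$. Fix a norm on $\mathcal R_3$. We claim that
$$\|\Psi\|=O(M+\delta^{5/2}).\tag{6.5}$$

This follows directly from (6.3) if $m=3d+2$. If $4\nmid p$, then $a$ is odd, so $\kappa_{ijk}=0$ and $\Psi\in\mathcal R_2$. If $d=1$, the coefficient of $t^4$ in $(1-2\mu_1t)^2\Psi$ is
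$$2\mu_1^2EZ^2+\tfrac43\mu_1^4\sum\kappa_{ijk}^2.$$
In that case the second line of (6.4) is $O(M_4+\delta^{5/2})$, and so the first line is too. This proves (6.5).

*Step 3: $\Psi$ controls $\delta^2$.* Fix $\mu\in\{\mu_1,\dots,\mu_d\}$. Put $\mathsf B=\{i:\lambda_i=\mu\}$ and $\theta_{\mathsf B}=\max_{i\in\mathsf B}\theta_i$. Near $t=1/(2\mu)$, expand $\Psi$ in decreasing powers of $s=2\mu t/(1-2\mu t)$. Each coefficient is $O(\|\Psi\|)$. For $k\notin\mathsf B$, the function $s_k$ is regular there, with value $\sigma_k=\lambda_k/(\mu-\lambda_k)$.

The coefficient of $s^3$ is
$$\frac1{12}\sum_{i,j,k\in\mathsf B}\kappa_{ijk}^2+\frac18\sum_{k\in\mathsf B}\Big(\sum_{i\in\mathsf B}\kappa_{iik}\Big)^2.$$
Thus $\kappa_{ijk}=O(\|\Psi\|^{1/2})$ for $i,j,k\in\mathsf B$. For arbitrary indices, (6.1) gives $|\kappa_{ijk}|\le C\sqrt{\theta_i\theta_k}$.

Put $G_x=\sum_{i\in\mathsf B}x_iG_i$, and let $E_x$ denote averaging over an auxiliary standard Gaussian vector $x$. Then
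$$E_x\kappa_4(G_x)=3\sum_{i,j\in\mathsf B}\kappa_{iijj},\qquad E_x\big(E[G_x^2G_k]\big)^2=2\sum_{i,j\in\mathsf B}\kappa_{ijk}^2+\Big(\sum_{i\in\mathsf B}\kappa_{iik}\Big)^2.$$
In the coefficient of $s^2$, the terms containing a third cumulant with all three indices in $\mathsf B$ are $O(\theta\|\Psi\|^{1/2})$. The remaining terms sum to
$$\sum_{i\in\mathsf B}\frac{(\alpha_i-\lambda_i)^2}{4\mu^2}+\frac1{24}E_x\Big[\kappa_4(G_x)+3\sum_{k\notin\mathsf B}\sigma_k\big(E[G_x^2G_k]\big)^2\Big].\tag{6.6}$$
There are three kinds of indices $k\notin\mathsf B$.

- If $|\lambda_k|<|\mu|$, then $\sigma_k>-1/2$. Bessel's inequality and (6.2) give $\sum_k(E[G_x^2G_k])^2\le\frac23\kappa_4(G_x)$. So these terms, together with $\kappa_4(G_x)$, total at least $c\,\kappa_4(G_x)$ for some $c>0$.
- If $|\lambda_k|>|\mu|$, the contribution is $O(\theta_{\mathsf B}\theta_k)$.
- The case $\lambda_k=-\mu$ occurs only when $p=2$, and then the term vanishes.

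The function $x\mapsto\kappa_4(G_x)$ is a nonnegative quartic polynomial. Equivalence of norms on quartics and (6.2) give $E_x\kappa_4(G_x)\ge c\,\theta_{\mathsf B}^2$. Thus (6.6) and Young's inequality yield
$$\theta_{\mathsf B}^2+\sum_{i\in\mathsf B}(\alpha_i-\lambda_i)^2\le C\Big(\|\Psi\|+\theta\|\Psi\|^{1/2}+\max_{|\lambda_k|>|\mu|}\theta_k^2\Big).$$
Induct over the values of $\mu$ in decreasing order of modulus, and apply Young's inequality again. This gives
$$\theta^2+\sum_i(\alpha_i-\lambda_i)^2=O(\|\Psi\|).$$
Finally, $\lim_{t\to\infty}\Psi(t)/t^2=\frac12EZ^2+O(\theta^2)$. Hence $\delta^2=O(\|\Psi\|)$.

Since $\delta\to0$, (6.5) now gives $\delta^2+\|\Psi\|=O(M)$. Then (6.3) gives $M_k(F)=O(M)$ for every $k$. ∎

## 7. Proof of Theorem 2

We keep the setting of Section 6. To pass from moments to general test functions we iterate integration by parts, following an idea of [NP15].

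Call a functional of $g$ *small* if it is a finite sum of terms $E[W\,Sg(F)]$ and $E[W\,Sg'(F)]$. Here each $S\in\mathcal K$ is fixed, and each $W=O(M)$ is a polynomial not depending on $g$.

**Lemma 7.1.** The functional $E\mathcal Ag(F)$ is small.

*Proof.* Here $V_j=a^{-1}\langle D\,\cdot,DG_j\rangle$. The product formula and (6.1) give $V_jG_i=\delta_{ij}+O(\delta)$. Since $F=\sum_i\lambda_i(G_i^2-1)+O(\delta)$,
$$r_j:=V_jF-2\lambda_jG_j=O(\delta).\tag{7.1}$$
Write $K_j=K_{\lambda_j}$. Apply $E[G_j\,\cdot]=E[V_j\,\cdot]$ to $WK_jg(F)$ and use (2.1). This gives
$$E[G_jWg(F)]=E[V_jW\,K_jg(F)]+E[r_jW\,(K_jg)'(F)].\tag{7.2}$$
Taking $W=G_j$ and using (2.1) again shows that $E\mathcal Ag(F)$ is a finite sum of terms $E[Wf(F)]$, with $W=O(\delta)$ and $f=Sg$.

For such a term,
$$E[Wf(F)]=EW\,Ef(F)+E[\langle DF,-DL^{-1}W\rangle f'(F)],$$
and
$$\langle DF,-DL^{-1}W\rangle=\sum_j2\lambda_jG_j(-aV_jL^{-1}W)+O(\delta^2).$$
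Put $\Theta_j=-aV_j^2L^{-1}$. By (7.2), (2.1) and $\delta^2=O(M)$,
$$E[Wf(F)]=EW\,Ef(F)+\sum_jE[\Theta_jW\,(K_j-I)f(F)]+\text{small}.\tag{7.3}$$

Write $V_j=\partial_{G_j}+V_j'$. The first operator lowers the degree by $a$. The second raises it by at most $a$, and by (6.1) it has norm $O(\sqrt\theta)$ on polynomials. Expand a sufficiently long fixed product $\Theta_{j_1}\cdots\Theta_{j_l}W$. Every term with at most one factor $V_j'$ vanishes for degree reasons. The product is therefore $O(\theta\delta)=O(M)$.

Iterating (7.3) $l$ times gives
$$E\mathcal Ag(F)=E[\bar Sg(F)]+\text{small},$$
where $\bar S$ depends on $n$ but lies in a fixed finite-dimensional subspace $\mathcal K_0\subset\mathcal K$.

Take $g=x^k$. Then $\mathcal Ag$ is an ordinary polynomial and $E\mathcal Ag(Y)=0$. Proposition 6.2 gives $E\mathcal Ag(F)=O(M)$, so
$$\int E(F+y)^k\,\nu_{\bar S}(dy)=O(M)\qquad(k\ge0).$$
By induction on $k$, every moment of $\nu_{\bar S}$ is $O(M)$. Signed measures with an exponential moment are determined by their moments, so finitely many moments define a norm on $\mathcal K_0$. Thus $\bar S=O(M)$, and $E[\bar Sg(F)]$ is small too. ∎

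**Upper bound in $d_2$.** Lemmas 7.1 and 2.2 give
$$|Eh(F)-Eh(Y)|\le C_kM\qquad\text{whenever }|h'|+|h''|\le(1+|x|)^k.\tag{7.4}$$
This holds first for $h\in C_c^\infty$, and then in general by truncation and mollification. In particular, $d_2(F,Y)=O(M)$.

**Lower bounds.** Let $\chi\in C_c^\infty$ equal $1$ on $[-1,1]$, and let $T\geq1$ and $r\le m$. The first two derivatives of $x^r(1-\chi(x/T))$ are bounded by $CT^{-1}(1+|x|)^m$. By (7.4),
$$|EF^r-EY^r|\le C_T\,\mathcal W_2(F,Y)+CM/T.$$
Also $M\le C\max_{r\le m}|EF^r-EY^r|$. Choosing $T$ large gives $M=O(\mathcal W_2)=O(d_{TV})$.

**Upper bound in total variation.** If $M=0$, the laws coincide by (7.4). Otherwise put $\eta=\sqrt M$. By (7.1) and Proposition 6.2,
$$V_iV_jF=2\lambda_i\delta_{ij}+O(\eta).$$
Corollary 4.2 and Lemma 7.1 give $d_{TV}(F,Y)=O(M\Lambda_2)$. The factor $\Lambda_2$ is $O(1)$ for $q\ge5$, $O(1+|\log M|)$ for $q=4$, and $O(M^{(q-4)/4})$ for $q\le3$. This proves (a).

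**Part (b).** Suppose that no pair $(m^*,c')$ works. Then for every $k\ge m$ there is $F_k\in\mathcal H_p$ with $M_k(F_k)\le1/k$ and $\mathcal W_2(F_k,Y)>c$. This contradicts the method of moments, because $Y$ has an exponential moment. The convergence criterion now follows from (a).

Let $d=1$. For even $p$, [NP09, Theorem 1.2] states that $M_4(F)\to0$ implies convergence in law to $Y$. For odd $p$, $M_4$ is bounded below because $\kappa_3(F)=0\neq\kappa_3(Y)$. So $m^*=4$ works. ∎

## 8. Further sharpness statements

**Nonresonance cannot be dropped.** Let $Y=N_1N_2$, whose coefficients are $\pm\frac12$, and let $p\ge6$ be even. With $H_p$ the Hermite polynomial, put $Y_s=N_1N_2+sH_p(N_1)$. This variable is a limit in law of elements of $\mathcal H_p$: replace $N_2$ by a normalized sum of independent copies of $H_{p-1}(N_2)$. We have
$$\frac d{ds}EY_s^k\Big|_{s=0}=k\,E[N_1^{k-1}H_p(N_1)]\,E[N_2^{k-1}].$$
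This vanishes for $k\le p$, but not for $k=p+1$. So $M_p(Y_s)=O(s^2)$, whereas truncating $x^{p+1}$ shows that $\mathcal W_2(Y_s,Y)\ge cs$. Since $m\le p$, Theorem 2(a) fails for this target. In particular, the linear six-cumulant bound of [AET] does not extend to all chaoses.

**The exponent $q/4$.** Suppose all $\lambda_i>0$, and let $F=Y+s(N_0^2-1)$ with $s\downarrow0$. Then $M\asymp s^2$, and
$$d_{Kol}(F,Y)\ge P\Big(F<-\sum_i\lambda_i\Big)\asymp s^{q/2}.$$
So the exponent $q/4$ for $q\le3$ in Theorem 2 cannot be improved in general. We do not claim that the logarithm at $q=4$ is necessary.

**The transfer principle.** Theorem 1 of [AMPS] assumes that two characteristic functions differ by at most $C\epsilon|t|^k$, and that both laws have tails bounded by $Ce^{-\lambda x^\alpha}$. It bounds their smooth distance by $C\epsilon(\log(1/\epsilon))^{1/(2\alpha)}$. For $k\ge1$ this order is sharp, so the logarithm in (1.1) could not have been removed by improving that theorem.

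To see this, let $\beta$ be the $k$th derivative of a nonzero function in $C_c^\infty(0,1)$. Let $\pi_j=\pm1$ be the Rudin–Shapiro signs, which satisfy $|\sum_{j<n}\pi_je^{ijt}|\le C\sqrt n$. Put
$$f(x)=\epsilon n^{-1/2}\sum_{j<n}\pi_j\beta(x-j),\qquad n=\Big\lfloor\Big(\frac{\log(1/\epsilon)}{2\lambda}\Big)^{1/\alpha}\Big\rfloor.$$
Complete $f_+\,dx$ and $f_-\,dx$ to probability measures by equal atoms at $0$. These laws satisfy both hypotheses. Testing against $\sum_j\pi_j\beta(x-j)$ shows that their smooth distance is at least $c\epsilon\sqrt n$.
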